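\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{quoted}[proposition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Hm}{\mathbb H}
\newcommand{\Sm}{\mathbb S}
\newcommand{\Bm}{\mathbb B}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Aphg}{\mathcal A_{\mathrm{phg}}}
\newcommand{\itt}{\mathrm{itt}}

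\title{Tensor Tomography on Asymptotically Hyperbolic Manifolds\\ of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eptaminitakis, Monard and Zou proved a ``tt-potential-conformal'' decomposition of symmetric $m$-tensor fields on simply connected asymptotically hyperbolic (AH) surfaces. We prove it on every AH manifold of dimension $n\ge2$, and show that it holds at the weight $\rho^\delta$ if and only if $|\delta|<m+\frac{n-3}{2}$. For $n\ge 3$ we then prove a support theorem at infinity for the geodesic X-ray transform $I_m$, for all $m$ and all AH metrics. It reduces injectivity modulo potential tensors to the same question on a compact core. Together with two recent preprints, this gives injectivity on all simple AH manifolds.

On hyperbolic space $\Hm^n$ we obtain a Plancherel formula for $I_m$, an orthogonal decomposition of data space and explicit inversion formulas. For $n\ge3$ we show that the range is the kernel of a single invariant differential operator.
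\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a compact connected manifold of dimension $n\ge2$ with nonempty boundary, and let $\rho$ be a boundary defining function (bdf). A metric $g$ on the interior $M^\circ$ is asymptotically hyperbolic (AH) if $\bar g=\rho^2g$ is a smooth metric on $M$ with $|\d\rho|_{\bar g}=1$ on $\partial M$. The X-ray transform of a decaying symmetric $m$-tensor field $f$ is
\[
I_mf(\gamma)=\int_\Rm f_{\gamma(r)}\big(\dot\gamma(r)^{\otimes m}\big)\,\d r,
\]
where $\gamma$ is a unit speed geodesic tending to $\partial M$ in both directions. It annihilates the potential tensors $\d^sq$, where $\d^s$ is the symmetrized covariant derivative and $q$ decays. One would like to choose a representative of $f$ modulo potentials, to show that $I_mf$ determines it, and, in model cases, to compute it and to describe all possible data.

Graham, Guillarmou, Stefanov and Uhlmann \cite{GGSU} showed that on a non-trapping AH manifold without conjugate points the kernel consists of potentials when $m\le1$. For $m\ge2$ they assume non-positive curvature. Eptaminitakis, Monard and Zou \cite{EMZ} treated the other questions for $n=2$. On oriented, simply connected AH surfaces they decomposed a tensor into a potential, a multiple of the metric and a transverse traceless (tt) tensor, as Dairbekov and Sharafutdinov \cite{DS} had done on compact manifolds. Iteration gives their \emph{iterated-tt} representative. They proved that $I_m$ is injective on it in non-positive curvature, and on the Poincar\'e disk they characterized the range and gave inversion formulas. They leave open both the decomposition and the inversion in higher dimensions.

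The present article contributes the following.

\medskip
$\bullet$ We prove the decomposition of \cite[Theorem 1]{EMZ} with no hypothesis on dimension, topology or orientability, and we determine exactly the weights at which it holds (Theorem~\ref{thm:gauge}). The case $m=2$ is York's decomposition, which was known in every dimension \cite{Gi,Lee}. We use the Fredholm theory of Lee \cite{Lee} and the unique continuation theorem of \cite{DS}.

\medskip
$\bullet$ We address the curvature hypothesis in the injectivity theorem. For $n\ge3$, a rapidly decaying tensor whose transform vanishes on the geodesics near infinity is a potential near infinity (Theorem~\ref{thm:support}). The closest earlier result, by Eptaminitakis and Graham \cite{EGra}, is local near a boundary point, but it concerns functions and requires a metric which is even modulo $O(\rho^5)$. We borrow the exponentially weighted backprojection of Uhlmann and Vasy \cite{UV}, the weighted solenoidal gauge of Stefanov, Uhlmann and Vasy \cite{SUV} (see also \cite{dHUZ}), and the anisotropic scaling of Vasy \cite{Va}. To start the argument at infinity we use the weights $\rho^{-\tau}$, a compactness argument, and a recursion in $\tau$.

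The support theorem transfers injectivity from compact manifolds to AH manifolds (Theorem~\ref{thm:inj}). The recent preprint \cite{TT} settles the compact simple case, and Eptaminitakis and Grebnev \cite{EGre} have constructed the integrating factors needed when $n=2$. With these inputs we obtain injectivity on all simple AH manifolds (Corollary~\ref{cor:simple}).

\medskip
$\bullet$ On $\Hm^n$ we compute the norm of $I_mf$ exactly, decompose data space, characterize the range, and reconstruct the iterated-tt representative (Theorems~\ref{thm:data}--\ref{thm:recons}). A mean value formula replaces the fiberwise holomorphic functions of \cite{EMZ}: along the geodesic flow, tt tensors of order $k$ on $\Hm^n$ behave like functions on $\Hm^{n+2k}$. For $m=0$, inversion formulas are classical \cite{He,BC}, and Ishikawa \cite{Is} described the range by differential equations. John's equations for tensors on $\Rm^n$ are in \cite{Sh}. The abstract decomposition of data space into representations is known from conformal harmonic analysis \cite{DMPPT}, and the quadratic Casimir operator was applied to tensor Radon transforms in \cite{CLMMS}.

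\medskip
We do not prove the support theorem for $n=2$, and we give no inversion formula in variable curvature. Our range theorem concerns unweighted spaces; for $n=2$, \cite{EMZ} also describes the images of weighted subspaces.

\section{Statement of the main results}

\subsection{Results on AH spaces}

We write $S^m$ for the complexified bundle $S^m({}^0T^*M)$. Its smooth sections are the tensors $\rho^{-m}f$ with $f$ a symmetric $m$-tensor smooth on $M$. Its trace-free subbundle is $S_0^m$. We denote by $L$ the symmetrized product with $g$, and by $\delta_g$ the divergence. A tensor is \emph{tt} if it is trace-free and divergence-free. Thus every function is tt, and a one-form is tt when it is divergence-free (in \cite{EMZ} it is also required to be closed). Tensors of negative order are zero, and
\[
[m]=\{k:\ 0\le k\le m,\ k\equiv m \bmod 2\}.
\]
The spaces $H_0^s$ are the $L^2$ Sobolev spaces of the complete metric $g$. The space $\dot C^\infty$ consists of smooth sections vanishing to infinite order at $\partial M$. The space $\Aphg^E$ consists of polyhomogeneous sections, with expansions in $\rho^z\log^j\rho$ for $(z,j)\in E$. We write $\inf E$ for the least value of $\Re z$ on $E$.

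\subsubsection{Representatives modulo gauge}

\begin{theorem}[tt-potential-conformal decomposition]\label{thm:gauge}
Let $(M^\circ,g)$ be an AH manifold of dimension $n\ge2$. Let $m\ge1$ and $s,\delta\in\Rm$. The following are equivalent.
\begin{enumerate}[(a)]
\item $|\delta|<m+\frac{n-3}{2}$.
\item Every $f\in\rho^\delta H_0^s(S^m)$ can be written in exactly one way as
\begin{equation}\label{eq:decomp}
f=\d^sq+L\lambda+\tilde f,
\end{equation}
with $q\in\rho^\delta H_0^{s+1}(S_0^{m-1})$, $\lambda\in\rho^\delta H_0^s(S^{m-2})$, and $\tilde f\in\rho^\delta H_0^s(S^m)$ tt.
\end{enumerate}
In that case $q,\lambda,\tilde f$ depend continuously on $f$. If $f\in\Aphg^E$ with $\inf E>1-m$, then $q\in\Aphg^G$ for an index set with $\inf G\ge\min\{m+n-2,\inf E\}$, and $\lambda,\tilde f\in\Aphg^{G\cup E}$.
\end{theorem}

\begin{corollary}[Iterated-tt decomposition]\label{cor:itt}
Let $|\delta|<\frac{n+1}{2}-(m\bmod2)$. Every $f\in\rho^\delta H_0^s(S^m)$ can be written in exactly one way as
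\[
f=\d^sq+f^{\itt},\qquad f^{\itt}=\sum_{k\in[m]}L^{(m-k)/2}\tilde f_k,
\]
with $q\in\rho^\delta H_0^{s+1}(S^{m-1})$ and $\tilde f_k\in\rho^\delta H_0^s(S^k)$ tt. All terms depend continuously on $f$.
\end{corollary}

\subsubsection{A support theorem at infinity, and injectivity}

From now on $\rho$ is a geodesic bdf, so that $g=\rho^{-2}(\d\rho^2+h_\rho)$ near $\partial M$.

\begin{theorem}[Support theorem]\label{thm:support}
Let $(M^\circ,g)$ be an AH manifold of dimension $n\ge3$ and let $m\ge0$. There is $\epsilon_0>0$ with the following property. Suppose that $0<\epsilon\le\epsilon_0$, that $f\in\dot C^\infty(S^m)$, and that $I_mf(\gamma)=0$ for every geodesic contained in $\{\rho<\epsilon\}$. Then $f=\d^sq$ on $\{\rho<\epsilon\}$, where $q$ is smooth there and vanishes to infinite order at $\partial M$.
\end{theorem}

For small $\epsilon$ the compact manifold $M_\epsilon=\{\rho\ge\epsilon\}$ has strictly convex boundary. We say that $I_m$ is \emph{s-injective} on $M_\epsilon$ if every smooth tensor on $M_\epsilon$ with vanishing transform equals $\d^sp$, with $p$ smooth and zero on $\partial M_\epsilon$. An AH manifold is \emph{simple} if it is non-trapping and no nonzero Jacobi field tends to zero at both ends of a geodesic. Such a manifold is simply connected and has no conjugate points \cite{GGSU}.

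\begin{theorem}[Injectivity]\label{thm:inj}
Let $(M^\circ,g)$ be a non-trapping AH manifold and let $m\ge1$. Assume that either
\begin{enumerate}[(a)]
\item $n\ge3$ and $I_m$ is s-injective on $M_\epsilon$ for all small $\epsilon$, or
\item $n=2$ and $g$ is simple.
\end{enumerate}
If $f\in\Aphg^E(S^m)$ with $\inf E>0$ and $I_mf=0$, then $f=\d^sq$ with $q\in\Aphg^E(S^{m-1})$, and $f^{\itt}=0$.
\end{theorem}

If $g$ is non-trapping without conjugate points, then $M_\epsilon$ is a compact simple manifold. By \cite[Theorem 1.1]{TT}, $I_m$ is s-injective on such manifolds for all $m\ge1$. This gives the next corollary, which is the only statement here that depends on that preprint.

\begin{corollary}\label{cor:simple}
The conclusion of Theorem~\ref{thm:inj} holds for all $m\ge1$ on every simple AH manifold. For $n\ge3$ it holds on every non-trapping AH manifold without conjugate points.
\end{corollary}

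\subsection{Results on hyperbolic space}

We now take $M^\circ=\Hm^n$ and $\delta=0$, and write $H^s=H^s_0$. We regard a tensor as the function $(x,v)\mapsto f_x(v^{\otimes m})$ on the unit sphere bundle $S\Hm^n$, and use the inner product of $L^2(S\Hm^n)$. Sections of $S_0^k$ are then the fiberwise spherical harmonics of degree $k$. Let $\cP_k$ be the projection onto them. Let $X$ be the geodesic vector field, and $e^{rX}$ the pullback by its flow.

Let $\G$ be the manifold of oriented geodesics. We write $I$ for integration along orbits, and $I^\sharp$ for pullback from $\G$ to $S\Hm^n$. The measure on $\G$ is normalized by Santal\'o's formula $\int_\G IF=\int_{S\Hm^n}F$.

\subsubsection{Data space decomposition and range characterization}

For $N\ge2$ and $a>0$, write $a=z(N-1-z)$ with $0<\Re z<N-1$. With $B$ the Beta function, put
\begin{equation}\label{eq:Phi}
\Phi_N(a)=\frac{B\big(\frac z2,\frac12\big)\,B\big(\frac{N-1-z}{2},\frac12\big)}{B\big(\frac{N-1}{2},\frac12\big)}.
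\end{equation}
This function is positive and continuous, and by Stirling's formula $a^{1/2}\Phi_N(a)$ has a positive limit as $a\to\infty$. On $L^2(S_0^k)$ consider the self-adjoint operator
\[
A_k=\nabla^*\nabla+k(k+n-2).
\]
It has a positive lower bound; for $k=0$ the bound is $(n-1)^2/4$.

\begin{theorem}[Data space decomposition]\label{thm:data}
Let $n\ge2$ and $m\ge0$. Then $I_m$ extends to a bounded operator $H^{-1/2}(S^m)\to L^2(\G)$, and
\begin{equation}\label{eq:plancherel}
\|I_mf\|_{L^2(\G)}^2=\sum_{k\in[m]}\big\|\Phi_{n+2k}(A_k)^{1/2}\tilde f_k\big\|_{L^2}^2\asymp\|f^{\itt}\|^2_{H^{-1/2}}.
\end{equation}
The images $\cH_k$ of the tt tensors in $H^{-1/2}(S^k)$ are closed and mutually orthogonal, and
\[
L^2(\G)=\bigoplus_{k\ge0}\cH_k,\qquad I_m\big(H^{-1/2}(S^m)\big)=\bigoplus_{k\in[m]}\cH_k.
\]
\end{theorem}

For $n=2$ and $k\ge2$, one has $A_k=k(k+1)$ on tt tensors. The multiplier is then $2B(\frac12,k)$, the constant found in \cite{EMZ}.

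The oriented frame bundle of $\Hm^n$ is $SO_0(n,1)$. With $E_{ab}$ the elementary matrices, consider the left-invariant vector fields $X_a=E_{0a}+E_{a0}$ and $V_{ab}=E_{ab}-E_{ba}$, for $1\le a,b\le n$. Functions on $S\Hm^n$ are the functions of the base point and the first frame vector, and $X=X_1$ on them. Put
\[
J_{abc}=X_aV_{bc}+X_bV_{ca}+X_cV_{ab},\qquad \W=\sum_{a<b<c}J_{abc}^2,\qquad \Q=\sum_{a<b}V_{ab}^2-\sum_aX_a^2-(n-2).
\]
We will see that $\W$ and $\Q$ descend to differential operators on $\G$, and that $\Q$ is essentially self-adjoint on $C_c^\infty(\G)$. Define
\[
\J_m=\prod_{k\in[m]}\big(\W-\mu_k\Q-\mu_k^2\big),\qquad \mu_k=k(k+n-3).
\]

\begin{theorem}[Range characterization]\label{thm:range}
Let $n\ge3$, $m\ge0$ and $s\ge0$. A function $u\in L^2(\G)$ belongs to $I_m(H^{s-1/2}(S^m))$ if and only if
\begin{enumerate}[(i)]
\item $\J_mu=0$ in the sense of distributions, and
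\item $u$ lies in the domain of $|\Q|^{s/2}$.
\end{enumerate}
\end{theorem}

Condition (ii) is empty for $s=0$. No separate parity or moment condition is needed.

\subsubsection{Reconstruction}

\begin{theorem}[Reconstruction]\label{thm:recons}
Let $n\ge2$, $f\in L^2(S^m)$ and $u=I_mf$. The components $\tilde f_k$, $k\in[m]$, are recovered in increasing order by
\begin{gather*}
h_k=\cP_kI^\sharp\Big(u-\sum_{j\in[m],\,j<k}I_j\tilde f_j\Big),\\
\tilde f_k=c_{n+2k}\lim_{\epsilon\to0}\int_\epsilon^\infty\big(h_k-\cP_ke^{rX}h_k\big)\frac{\cosh r}{\sinh^2r}\,\d r,
\qquad c_N=\frac{N-1}{2\pi^2}B\Big(\frac{N-1}{2},\frac12\Big)^2.
\end{gather*}
The limit is taken in $L^2$.
\end{theorem}

The triangular form of this scheme follows \cite[Theorem 7]{EMZ}.

\paragraph{Outline.} Section~\ref{sec:AH} contains the proofs of Theorems~\ref{thm:gauge}--\ref{thm:inj}, and Section~\ref{sec:H} those of Theorems~\ref{thm:data}--\ref{thm:recons}. Appendix~\ref{app} states the results that we quote.

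\section{Proofs on AH spaces}\label{sec:AH}

\subsection{Preliminaries}

The bundle $S^m$ is the orthogonal sum of $S_0^m$ and $LS^{m-2}$, and $L$ is injective. When tensors are viewed as functions on $SM^\circ$, the operator $L$ becomes the identity and $\d^s$ becomes $X$. In particular $L$ and $\d^s$ commute.

An AH metric has bounded geometry, and its curvature differs from the constant $-1$ by $O(\rho)$. Elliptic regularity holds in each scale $\rho^\delta H_0^s$, and $C_c^\infty(M^\circ)$ is dense in these spaces. If $a$ is a smooth section which is not identically zero on $\partial M$, then
\begin{equation}\label{eq:threshold}
\rho^za\in\rho^\delta L^2\iff \Re z>\delta+\tfrac{n-1}{2}.
\end{equation}

Put $t=-\log\rho$ and $U_T=\{t>T\}$. Near infinity $g=\d t^2+g_t$ and $\nabla^2t=\frac12\partial_tg_t=g_t+O(\rho)$. Hence, for large $T$, unit speed geodesics in $U_T$ satisfy
\begin{equation}\label{eq:convex}
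\ddot t\ge\tfrac12(1-\dot t^2).
\end{equation}

\subsection{Gauge representatives: proofs of Theorem~\ref{thm:gauge} and Corollary~\ref{cor:itt}}

For a section $q$ of $S_0^k$, let $D_kq$ be the trace-free part of $\d^sq$. The formal adjoint of $D_k$ is $-\delta_g$. Put
\[
P_k=D_k^*D_k,\qquad R_k=k+\tfrac{n-1}{2}.
\]
Up to a factor $i$, the symbol $\sigma_\xi$ of $D_k$ multiplies a harmonic polynomial by $\xi(v)$ modulo $|v|^2$. It is injective for real $\xi\ne0$, because $|v|^2$ is irreducible over $\Rm$ and divides no nonzero harmonic polynomial. Thus $P_k$ is elliptic. If $\bar D_k$ is the corresponding operator for $\bar g$, conformal covariance gives, on covariant tensors,
\begin{equation}\label{eq:conformal}
D_k=\rho^{-2k}\bar D_k\,\rho^{2k},\qquad D_k^*=\rho^{n}\bar D_k^*\,\rho^{2-n}.
\end{equation}

\begin{lemma}\label{lem:uc}
Suppose that $D_kq=0$ on $M^\circ$, and that $q$ belongs to $\rho^{-R_k}L^2$ near some point of $\partial M$. Then $q=0$.
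\end{lemma}

\begin{proof}
The tensor $\bar q=\rho^{2k}q$ satisfies $\bar D_k\bar q=0$ and $|\bar q|_{\bar g}=\rho^k|q|_g$. The hypothesis says that $\int\rho^{-1}|\bar q|_{\bar g}^2\,\d V_{\bar g}<\infty$ near the point. By Cauchy--Schwarz, $\epsilon^{-1}\int_{\rho<\epsilon}|\bar q|_{\bar g}\,\d V_{\bar g}\to0$ there. Extend $\bar g$ smoothly across that part of the boundary, and extend $\bar q$ by zero. Cutting off at $\rho\sim\epsilon$ shows that the extension is a weak solution. It is smooth by ellipticity and vanishes on an open set, so it is zero by Theorem~\ref{q:DS}.
\end{proof}

\begin{proposition}\label{prop:P}
For $|\delta|<R_k$ and $s\in\Rm$, the operator $P_k:\rho^\delta H_0^{s+1}\to\rho^\delta H_0^{s-1}$ is an isomorphism. If $h\in\Aphg^E$ with $\inf E>-k$, then $P_k^{-1}h\in\Aphg^G$ with $\inf G\ge\min\{n-1+k,\inf E\}$.
\end{proposition}

\begin{proof}
We verify the hypotheses of Theorem~\ref{q:Lee}. Let $\sigma=\sigma_{\d\rho/\rho}$. By \eqref{eq:conformal}, smooth sections $a,b$ satisfy
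\begin{equation}\label{eq:indicial}
D_k(\rho^za)=(z+k)\rho^z\sigma a,\qquad D_k^*(\rho^zb)=(n-1+k-z)\rho^z\sigma^*b
\end{equation}
modulo $\rho^{z+1}C^\infty$. The indicial family of $P_k$ is therefore $(z+k)(n-1+k-z)\sigma^*\sigma$. As $\sigma^*\sigma$ is invertible, the indicial roots are $\frac{n-1}{2}\pm R_k$.

Next let $k\ge1$ and $q\in C_c^\infty(S_0^k)$. We use an orthonormal frame, and $A$ denotes a string of $k-1$ indices. Integrating by parts and commuting derivatives gives
\begin{equation}\label{eq:weitz}
\int\nabla_iq_{jA}\,\overline{\nabla_jq_{iA}}=\|\delta_gq\|^2+\int\big(n+k-2+O(\rho)\big)|q|^2 .
\end{equation}
Pointwise we have
\[
(k+1)|\d^sq|^2=|\nabla q|^2+k\,\nabla_iq_{jA}\overline{\nabla_jq_{iA}},\qquad
|\d^sq|^2=|D_kq|^2+\frac{2k\,|\delta_gq|^2}{(k+1)(n+2k-2)}.
\]
The second formula follows from $\operatorname{tr}\d^sq=\frac{2}{k+1}\delta_gq$ and from $\operatorname{tr}L=\frac{2(n+2k-2)}{k(k+1)}$ on $S_0^{k-1}$. Since $n+2k-2\ge2$, we obtain
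\[
(k+1)\|D_kq\|^2\ge k\int(n+k-2-C\rho)|q|^2.
\]
So $\|q\|\le C\|D_kq\|$ for $q$ supported near infinity, and hence $\|q\|\le C^2\|P_kq\|$. For $k=0$ the same inequality follows by integrating the divergence of $|q|^2\nabla t$, because $\Delta t=n-1+O(\rho)$.

An element of the $L^2$ kernel of $P_k$ lies in $H_0^\infty$, so it satisfies $D_kq=0$. It vanishes by Lemma~\ref{lem:uc}. Theorem~\ref{q:Lee} now gives the isomorphism for integers $s\ge1$. The inverses agree on $C_c^\infty$, since the spaces are nested. Duality and interpolation give all real $s$.

If $h\in\Aphg^E$ with $\inf E>-k$, then $q=P_k^{-1}h$ is polyhomogeneous by Theorem~\ref{q:Lee}. A leading exponent $z$ of $q$ satisfies $\Re z>-k$ by \eqref{eq:threshold}. If $\Re z<n-1+k$, the indicial family is invertible at $z$, so $z$ also occurs in the expansion of $h$. This gives the bound on $\inf G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
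Let $k=m-1$, and drop the index $k$ from $D_k,P_k,R_k$. Condition (a) reads $|\delta|<R$. If $f_0$ is the trace-free part of $f$, then \eqref{eq:decomp} amounts to
\[
f_0=Dq+\tilde f,\qquad D^*\tilde f=0,
\]
with $\lambda$ determined by the trace part. This is equivalent to $Pq=D^*f_0$ and $\tilde f=f_0-Dq$. Proposition~\ref{prop:P} therefore gives (a)$\Rightarrow$(b), the continuity, and the polyhomogeneous statement.

For the converse, choose a smooth section $a$ of $S_0^k$ which vanishes near some boundary point but not on all of $\partial M$. Put $w_0=\rho^{-k}a$ and $\delta_1=\frac12-R\in(-R,R)$. By \eqref{eq:threshold}, $w_0\in\rho^\delta H_0^\infty$ for $\delta<-R$, while $w_0\notin\rho^{-R}L^2$. By \eqref{eq:indicial}, $Dw_0\in\rho^{1-k}C^\infty\subset\rho^{\delta_1}H_0^\infty$. Using the inverse at the weight $\delta_1$, set $w=w_0-P^{-1}Pw_0$. Then
\[
Pw=0,\qquad w\ne0,\qquad w-w_0\in\rho^{\delta_1}H_0^\infty,\qquad Dw\in\rho^{\delta_1}H_0^\infty .
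\]
Also $Dw\neq0$, by Lemma~\ref{lem:uc} applied where $a$ vanishes. Let $\chi_\epsilon=\chi(\rho/\epsilon)$, where $\chi$ is smooth, zero near $0$ and one near $\infty$. As $\epsilon\to0$, the tensors $[D,\chi_\epsilon]w_0$ are supported where $\rho\sim\epsilon$ and are bounded in every $\rho^{-R}H_0^s$.

\emph{Case $\delta<-R$.} The pair $q=w$, $\tilde f=-Dw$ gives a nontrivial decomposition of zero.

\emph{Case $\delta=-R$.} If (b) held, the open mapping theorem would bound $q$ in $\rho^{-R}H_0^{s+1}$ by $Dq$ in $\rho^{-R}H_0^s$. Taking $q=\chi_\epsilon w_0$ would give $w_0\in\rho^{-R}H_0^{s+1}$. Elliptic regularity would then give $w_0\in\rho^{-R}L^2$, which is false.

\emph{Case $\delta\ge R$.} Choose $f\in C_c^\infty(S_0^m)$ with $(f,Dw)\ne0$, and suppose it has a decomposition. By elliptic regularity $q,\tilde f\in\rho^RH_0^\infty$. Integration by parts gives $(Dq,Dw)=0$, $(\tilde f,D(w-w_0))=0$ and $(\tilde f,D(\chi_\epsilon w_0))=0$. Since $[D,\chi_\epsilon]w_0\to0$ weakly in $\rho^{-R}L^2$, the last identity gives $(\tilde f,Dw_0)=0$. Hence $(f,Dw)=0$, a contradiction.
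\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:itt}]
The condition on $\delta$ is condition (a) for the least positive element of $[m]$. Apply Theorem~\ref{thm:gauge} to $f$, then to $\lambda$, and so on, and commute $L$ with $\d^s$. For uniqueness, suppose $f=0$. Theorem~\ref{thm:gauge} shows that $\tilde f_m$ and the trace-free part of $q$ vanish. What remains is $L$ applied to a decomposition of zero of order $m-2$, and we conclude by induction.
\end{proof}

\subsection{The support theorem: proof of Theorem~\ref{thm:support}}

\subsubsection{Rescaling near infinity}

For $\tau\ge1$ we use the auxiliary metric and the conjugated derivative
\[
G_\tau=\tau^2\d t^2+\tau g_t,\qquad \mathsf d_\tau=e^{\tau t}\,\d^s\,e^{-\tau t}.
\]
Geodesics and $\d^s$ always refer to $g$. The metric $G_\tau$ only defines norms, volumes and the adjoint $\mathsf d_\tau^*$. Let $\Bm_p$ be the unit $G_\tau$-ball about $p$.

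Given $p$ near infinity, take $h_0$-normal coordinates $y$ centered at its projection to $\partial M$, and put $z=(z^0,z')=(t-t(p),\,y/\rho(p))$. On $\{z^0>-2,\ |z'|<3\}$ the metric differs from the hyperbolic metric $g_{\Hm}=(\d z^0)^2+e^{2z^0}|\d z'|^2$ by $O(\rho(p))$, with all $g_\Hm$-covariant derivatives. Cut off the difference outside the box
\[
\mathcal B=\{z^0>-1,\ |z'|<2\}.
\]
This extends $g|_{\mathcal B}$ to a complete negatively curved metric on $\Rm^n$, with bounds independent of $p$. The exponential maps below are those of this extension, so they are diffeomorphisms. Finally, rescale:
\[
z=\mathsf D_\tau Z,\qquad Z=(S,Y)\in\Rm\times\Rm^{n-1},\qquad \mathsf D_\tau(S,Y)=(\tau^{-1}S,\tau^{-1/2}Y).
\]
In the coordinates $Z$ we regard a tensor as a homogeneous polynomial in the velocity $(\lambda,\omega)=(\dot S,\dot Y)$.

Consider the limit
\begin{equation}\label{eq:limit}
\tau\to\infty,\qquad t(p)\to\infty .
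\end{equation}
Then $G_\tau$ tends to the Euclidean metric in $C^\infty_{\rm loc}(\Rm^n)$. The Christoffel symbols of $g$ also converge, and the limiting geodesic equations are $\ddot S=|\dot Y|^2$, $\ddot Y=0$. Hence the coefficients of $\mathsf d_\tau$ and $\mathsf d_\tau^*$ converge to those of
\[
\mathsf d=\lambda(\partial_S-1)+\omega\cdot\partial_Y+|\omega|^2\partial_\lambda
\]
and of its Euclidean adjoint $\mathsf d^*$.

Call $\kappa\in C^\infty(\Rm^n\setminus0)$ \emph{admissible} if it is supported in $\{|w^S|\le|w^Y|\}$ and $\kappa(cw)=|c|^{1-n}c^{-m}\kappa(w)$ for all real $c\ne0$. Let $\gamma_{Z,w}$ be the geodesic with initial data $(Z,w)$, and put
\begin{equation}\label{eq:N}
\begin{aligned}
N^\kappa\phi(Z)&=e^{S}\int_{\Rm^n}\kappa(w)\,(e^{-S}\phi)\big(\dot\gamma_{Z,w}(1)^{\otimes m}\big)\,\d w\\
&=\frac{e^S}{2}\int_{\Sm^{n-1}}\kappa(v)\int_\Rm(e^{-S}\phi)\big(\dot\gamma_{Z,v}(r)^{\otimes m}\big)\,\d r\,\d v .
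\end{aligned}
\end{equation}
With $w(Z,\tilde Z)=\exp_Z^{-1}\tilde Z$, the kernel of $N^\kappa$ is
\[
K(Z,\tilde Z)=e^{S-\tilde S}\,\kappa\big(w(Z,\tilde Z)\big)\,\big|\det\partial_{\tilde Z}w(Z,\tilde Z)\big|\,\big(-w(\tilde Z,Z)\big)^{\otimes m}.
\]
The same formulas for the limiting geodesics define a convolution operator $N_\infty^\kappa$.

\begin{lemma}\label{lem:kernel}
Fix an admissible $\kappa$. The following hold in the limit \eqref{eq:limit}.
\begin{enumerate}[(a)]
\item $N_\infty^\kappa$ is a classical pseudodifferential operator of order $-1$. For $\psi,\psi'\in C_c^\infty(\Rm^n)$, the norm of $\psi(N^\kappa-N_\infty^\kappa)\psi':L^2\to H^1$ tends to zero.
\item There are $C,c>0$ such that, for $Z$ in any fixed compact set, the geodesics in \eqref{eq:N} eventually lie in $\mathcal B\cap\{\tilde S\ge S-C\}$, and
\begin{equation}\label{eq:tail}
|\partial_Z^\alpha K(Z,\tilde Z)|\le Ce^{-c|\tilde Z-Z|},\qquad |\alpha|\le2,\quad|\tilde Z-Z|\ge1 .
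\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
On bounded sets in the coordinates $z$, Taylor's formula gives $\exp_z^{-1}\tilde z=\tilde z-z+\mathsf q(z,\tilde z)[\tilde z-z]$. Here $\mathsf q$ is a vector-valued quadratic form with coefficients bounded in $C^\infty$, uniformly in $p$, and $2\mathsf q(z,z)$ is given by the Christoffel symbols. Thus
\begin{equation}\label{eq:taylor}
w(Z,\tilde Z)=\tilde Z-Z+\mathsf D_\tau^{-1}\mathsf q(\mathsf D_\tau Z,\mathsf D_\tau\tilde Z)\big[\mathsf D_\tau(\tilde Z-Z)\big],\qquad \|\mathsf D_\tau^{-1}\|\,\|\mathsf D_\tau\|^2=1 .
\end{equation}

(a) By \eqref{eq:taylor}, $w$ tends to $(\tilde S-S-\frac12|\tilde Y-Y|^2,\ \tilde Y-Y)$ in $C^\infty_{\rm loc}$. The limit vanishes only on the diagonal. So $r^{n-1}K(Z,Z+r\theta)$ is smooth in $(Z,r,\theta)\in\Rm^n\times[0,\infty)\times\Sm^{n-1}$ and converges in $C^\infty_{\rm loc}$. Such a kernel defines a classical operator of order $-1$, whose local $L^2\to H^1$ norm is controlled by finitely many derivatives of this function.

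(b) Parametrize the geodesics by $g$-arclength $r$. They start near $z=0$ with $|\dot t|\le C\tau^{-1/2}$. On bounded intervals they are close to the $g_\Hm$-geodesics $z^0=\log\cosh r$, $|z'|=|\tanh r|$. Afterwards they move outward with $|\dot z^0|\ge\frac12$ and $|\dot z'|\le2e^{-z^0}$. So they stay in $\mathcal B$.

By \eqref{eq:convex}, $\dot t(r)\ge\tanh(r/2-C\tau^{-1/2})$ for $r\ge0$. If $\ell$ is the distance from $Z$ to $\tilde Z$, it follows that on the support of $K$
\begin{equation}\label{eq:parab}
\tilde S-S\ge c\,\tau\min(\ell^2,\ell)-C,\qquad |\tilde Y-Y|^2\le C\tau\min(\ell^2,1).
\end{equation}
In particular $|\tilde Z-Z|\le C(\tilde S-S)+C'$ there. For $|\tilde Z-Z|\ge1$ we have $|w|\ge c$, by the convergence of the geodesic equations, so the derivatives of $\kappa$ at $w$ are bounded.

It remains to bound the factors of $K$ other than $e^{S-\tilde S}$, and their derivatives. If $\ell\le1$, they are polynomially bounded in $|\tilde Z-Z|$ by \eqref{eq:taylor}. If $\ell\ge1$, they are $O(\tau^Ce^{C\ell})$: derivatives of the exponential map grow at most exponentially by Gronwall's inequality, and $\|(\d\exp)^{-1}\|\le1$ by Rauch's theorem. By \eqref{eq:parab} both bounds are $O(e^{(\tilde S-S)/2})$ for large $\tau$. This proves \eqref{eq:tail}.
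\end{proof}

\subsubsection{The limiting problem}

\begin{lemma}\label{lem:model}
\begin{enumerate}[(a)]
\item Let $\phi$ be an $m$-tensor on $\Rm^n$ whose $L^2$ norms on unit balls are bounded. If $\mathsf d^*\phi=0$ and $N_\infty^\kappa\phi=0$ for all admissible $\kappa$, then $\phi=0$.
\item If $n\ge3$, there is a tensor-valued admissible $\kappa$ such that the principal symbols of $N^\kappa_\infty$ and $\mathsf d^*$ have no common kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernels of the $N_\infty^\kappa$ are integrable and decay exponentially. So their Fourier multipliers are smooth, and they annihilate $\hat\phi$, as does the multiplier of $\mathsf d^*$. It suffices to show that these multipliers have no common kernel at any frequency $(\xi,\eta)$. Indeed, finitely many of them then have a smooth joint left inverse near that frequency, and $\hat\phi$ vanishes there.

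Let the polynomial $\varphi(\lambda,\omega)$ lie in the common kernel, and put $\zeta=1-i\xi$. The inner integral in \eqref{eq:N} has the same parity in $v$ as $\kappa$. Since $\kappa$ is arbitrary, that integral vanishes at $v=(0,\omega)$. The corresponding geodesic is $(r^2/2,r\omega)$, so
\begin{equation}\label{eq:gauss}
\int_\Rm e^{-\zeta r^2/2+ir\,\eta\cdot\omega}\varphi(r,\omega)\,\d r=0,\qquad|\omega|=1 .
\end{equation}
The multiplier of $\mathsf d$ is $\hat{\mathsf d}=-\zeta\lambda+i\eta\cdot\omega+|\omega|^2\partial_\lambda$. As $\zeta\ne0$, descending induction on the degree in $\lambda$ gives homogeneous polynomials $q(\lambda,\omega)$ and $b(\omega)$, of degrees $m-1$ and $m$, with $\varphi=\hat{\mathsf d}q+b$. The term $\hat{\mathsf d}q$ contributes an exact derivative to \eqref{eq:gauss}. The term $b$ contributes $b(\omega)\sqrt{2\pi/\zeta}\,e^{-(\eta\cdot\omega)^2/(2\zeta)}$. Hence $b=0$. Then $\varphi=\hat{\mathsf d}q$ and $\hat{\mathsf d}^*\varphi=0$, so $\varphi=0$.

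(b) Take $\kappa(w)=\chi(w)w^{\otimes m}$, where $\chi\ge0$ is even, homogeneous of degree $1-n-2m$, supported in the cone, and positive on $\{w^S=0\}\setminus0$. At $\Xi\ne0$ the quadratic form of the principal symbol of $N_\infty^\kappa$ is
\[
\frac{\pi}{|\Xi|}\int_{\Sm^{n-1}\cap\Xi^\perp}\chi(v)\,|\varphi(v)|^2\,\d v .
\]
Since $n\ge3$, the hyperplane $\Xi^\perp$ contains a nonzero vector with $w^S=0$. If the form vanishes, $\varphi$ therefore vanishes on an open subset of $\Xi^\perp$, and so it is divisible by $\Xi\cdot v$. The kernel of the principal symbol of $\mathsf d^*$ is the orthogonal complement of these polynomials.
\end{proof}

\subsubsection{Exponential decay and conclusion}

Let $\mathcal K_{\tau,T}$ be the closure in $L^2(U_T,G_\tau)$ of the tensors $e^{\tau(t-T)}f$, where $f\in\dot C^\infty(S^m)$ and $I_mf$ vanishes on all geodesics contained in $U_T$. We extend its elements by zero, and write $\|\cdot\|_\tau$ for the norm.

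\begin{proposition}\label{prop:decay}
Let $n\ge3$. There are $\tau_0,T_0$ and $b\in(0,1)$ such that, if $\tau\ge\tau_0$, $T\ge T_0$, $\phi\in\mathcal K_{\tau,T}$ and $\mathsf d_\tau^*\phi=0$ in $U_T$, then
\[
\|\phi\|_{L^2(\Bm_p,G_\tau)}\le2e^{-b\tau(t(p)-T)}\|\phi\|_\tau,\qquad p\in U_T.
\]
\end{proposition}

\begin{proof}
Put $\mathsf M(a)=\sup_{t(p)\ge a}\|\phi\|_{L^2(\Bm_p,G_\tau)}\le\|\phi\|_\tau$. It suffices to find $\tau_0,T_0$ and $\Lambda\ge1$ such that $\mathsf M(a+\Lambda/\tau)\le\frac12\mathsf M(a)$ for all $a\ge T$. Iteration then gives the claim with $b=\Lambda^{-1}\log2$.

Suppose that there are no such constants. Then there are $\tau_j,T_j,\Lambda_j\to\infty$, numbers $a_j\ge T_j$, tensors $\phi_j$ as in the statement, and points $p_j$, with
\[
\mathsf M_j(a_j)=1,\qquad t(p_j)\ge a_j+\Lambda_j/\tau_j,\qquad \|\phi_j\|_{L^2(\Bm_{p_j},G_{\tau_j})}\ge\tfrac12 .
\]
Use the coordinates $Z$ at $p_j$, and write $N_j^\kappa$ for the operators \eqref{eq:N}. On $\mathcal B$ the metric $G_{\tau_j}$ is comparable to $\d S^2+e^{2S/\tau_j}|\d Y|^2$. So in $\mathcal B\cap\{S\ge-\Lambda_j\}$ the Euclidean $L^2$ norm of $\phi_j$ on the unit cube at $Z$ is at most $Ce^{C|S|/\tau_j}$. For large $j$ this growth is absorbed by \eqref{eq:tail}. Thus, on a fixed compact set, the contribution of $\{|\tilde Z|\ge r\}$ to $N_j^\kappa\phi_j$ is $O(e^{-cr/2})$ in $C^2$ for large $r$, uniformly in large $j$.

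The same bounds show that $N_j^\kappa$ is continuous from $\mathcal K_{\tau_j,T_j}$ to $L^2$ of that compact set. The geodesics involved lie in $U_{T_j}$, by Lemma~\ref{lem:kernel}(b). So the second line of \eqref{eq:N} gives $N_j^\kappa\phi_j=0$ there.

Pass to a subsequence converging weakly in $L^2_{\rm loc}(\Rm^n)$. The limit has bounded $L^2$ norms on unit balls and is annihilated by $\mathsf d^*$. By Lemma~\ref{lem:kernel}(a) and the tail bound, it is annihilated by every $N_\infty^\kappa$. By Lemma~\ref{lem:model}(a) it is zero.

We now show that the convergence is strong. Choose $\psi_0,\psi_1,\psi_2\in C_c^\infty(\Rm^n)$, with $\psi_0=1$ on $\{|Z|\le2\}$ and $\psi_{i+1}=1$ within distance one of the support of $\psi_i$. For the $\kappa$ of Lemma~\ref{lem:model}(b), a left parametrix gives
\[
\|\psi_0\phi_j\|_{L^2}\le C\big(\|\psi_1N_\infty^\kappa\psi_2\phi_j\|_{H^1}+\|\psi_1\mathsf d^*\phi_j\|_{H^{-1}}+\|\psi_2\phi_j\|_{H^{-1}}\big).
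\]
The last term tends to zero by Rellich's theorem. The middle one tends to zero because $\mathsf d^*\phi_j=(\mathsf d^*-\mathsf d^*_{\tau_j})\phi_j$. For the first, note that
\[
\psi_1N_j^\kappa\psi_2\phi_j=-\psi_1N_j^\kappa(1-\psi_2)\phi_j
\]
is bounded in $C^2$, hence precompact in $H^1$. By Lemma~\ref{lem:kernel}(a), $\psi_1N_\infty^\kappa\psi_2\phi_j$ is also precompact in $H^1$. It tends weakly to zero, so it tends to zero in norm. Thus $\psi_0\phi_j\to0$ in $L^2$, contrary to the choice of $p_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $T=-\log\epsilon\ge T_0$, with $T_0$ so large that \eqref{eq:convex} holds. Constants may depend on $T$ and $f$, but not on $\tau$. Put
\[
F(\tau)=\inf_{q\in\dot C^\infty(S^{m-1})}\big\|e^{\tau(t-T)}(f-\d^sq)\big\|_{L^2(U_T,g)} .
\]
This function is finite and nondecreasing.

Let $\phi$ be the element of least norm $\|\cdot\|_\tau$ in the closure of the affine space of tensors $e^{\tau(t-T)}(f-\d^sq)$. Then $\phi\in\mathcal K_{\tau,T}$, $\mathsf d_\tau^*\phi=0$ in $U_T$, and
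\begin{equation}\label{eq:min}
\|\phi\|_\tau^2=\big(e^{\tau(t-T)}(f-\d^sq),\phi\big)_\tau\qquad\text{for every }q\in\dot C^\infty .
\end{equation}
The slab $\{i<t-T\le i+1\}$ is covered by $C\tau^{n}e^{(n-1)i}$ balls $\Bm_p$ centered in it. So Proposition~\ref{prop:decay} gives $\|e^{b\tau(t-T)/2}\phi\|_\tau\le C\tau^{n/2}\|\phi\|_\tau$ for large $\tau$. Apply Cauchy--Schwarz in \eqref{eq:min}, and take the infimum over $q$. The norms of $g$ and $G_\tau$ are comparable up to powers of $\tau$, so we obtain
\[
F(\tau)\le C\tau^{C}F\big((1-b/2)\tau\big)\qquad\text{for large }\tau .
\]
Iterating $O(\log\tau)$ times gives $F(\tau)\le e^{C\log^2\tau}$.

Choose $q_\tau$ attaining the infimum up to an error of $1$. For $T'>T$ and $a>0$,
\begin{equation}\label{eq:approx}
\|e^{at}(f-\d^sq_\tau)\|_{L^2(U_{T'})}\le C_{a,T'}\,e^{-\tau(T'-T)}\big(F(\tau)+1\big)\longrightarrow0\qquad(\tau\to\infty).
\end{equation}
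For $m=0$ this finishes the proof.

For $m\ge1$, let $\Sigma$ be the set of unit vectors over $U_{T'}$ with $\d t(v)\ge\frac12$. By \eqref{eq:convex} it is invariant under the forward flow. For $q\in\dot C^\infty$ we have $q=-\int_0^\infty e^{rX}\d^sq\,\d r$ on $\Sigma$, and hence
\[
|e^{at}q|\le\int_0^\infty e^{-ar/2}\,e^{rX}|e^{at}\d^sq|\,\d r\qquad\text{on }\Sigma .
\]
The flow preserves Liouville measure, and the $L^2$ norm over a spherical cap is a norm on homogeneous polynomials of degree $m-1$. Minkowski's inequality therefore gives $\|e^{at}q\|_{L^2(U_{T'})}\le Ca^{-1}\|e^{at}\d^sq\|_{L^2(U_{T'})}$. By \eqref{eq:approx}, $q_\tau$ converges in $\rho^aL^2(U_{T'})$ for all $a>0$ and $T'>T$. The limit satisfies $\d^sq=f$ on $U_T$. The symbol of $\d^s$ is injective, so interior elliptic estimates show that $q$ is smooth and that all its derivatives are $O(\rho^\infty)$.
\end{proof}

\subsection{Injectivity: proof of Theorem~\ref{thm:inj}}

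Suppose we know that $f=\d^sq$ with $q\in\Aphg^E$. Then $f,q\in\rho^\delta H_0^\infty$ for some $\delta\in(-\frac{n-1}{2},0)$, and Corollary~\ref{cor:itt} gives $f^{\itt}=0$. By Theorem~\ref{q:bdry}(a), it therefore suffices to take $f\in\dot C^\infty$ and to find $q\in\dot C^\infty$.

\emph{Case (a).} Subtract from $f$ the derivative of a cutoff of the potential given by Theorem~\ref{thm:support}. We may then assume that $f=0$ on $\{\rho\le2\epsilon\}$ for some small $\epsilon$. By \eqref{eq:convex}, a geodesic leaving $M_\epsilon$ does not return, so the transform of $f$ on $M_\epsilon$ vanishes. Hence $f=\d^sp$ on $M_\epsilon$, with $p=0$ on the boundary. Integrating along outgoing geodesics shows that $p(v^{\otimes(m-1)})=0$ when $\rho<2\epsilon$ and $\d t(v)>0$. So $p=0$ where $\rho<2\epsilon$, and we extend it by zero.

\emph{Case (b).} We use the argument of Paternain, Salo and Uhlmann \cite{PSU}, with the integrating factor of \cite{EGre}. Put
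\[
u=-\int_0^\infty e^{rX}f\,\d r=\int_{-\infty}^0e^{rX}f\,\d r,
\]
so that $Xu=f$. Near infinity, use the first formula at outgoing vectors and the second at incoming ones. Derivatives of the flow grow at most exponentially, so \eqref{eq:convex} shows that all derivatives of $u$ are $O(\rho^\infty)$.

Take global isothermal coordinates $g=\rho_1^{-2}|\d z|^2$, with $\rho_1$ a bdf and $\theta$ the fiber angle. Write $X=\eta_++\eta_-$, where $\eta_\pm$ shift the Fourier modes in $\theta$ by $\pm1$. Then $X(i\theta)=(\eta_+-\eta_-)\log\rho_1$. With $w$ from Theorem~\ref{q:HIF} we get $Xe^{w+i\theta}=0$. The function $U=e^{m(w+i\theta)}u$ decays rapidly with all derivatives, and $XU=e^{mw}e^{im\theta}f$ has only modes $\ge0$.

Let $U_-$ be the sum of the modes $\le0$ of $U$. Then $XU_-=a_0+a_1$, where $a_j$ has pure mode $j$, and $I(a_0+a_1)=0$. Reversing geodesics gives $I_0a_0=I_1a_1=0$. By Theorem~\ref{q:bdry}(b), $a_0=0$ and $a_1=\d q_0$ with $q_0|_{\partial M}=0$. As $a_1$ has mode one, $q_0$ is holomorphic, hence zero. So $XU_-=0$, and $U_-=0$ by decay.

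It follows that $u=e^{-im\theta}e^{-mw}U$ has only modes $\ge1-m$. The same argument for $\bar u$ shows that $u$ has only modes $\le m-1$. Since $u$ has parity $(-1)^{m-1}$ in $v$, it is a tensor $q\in\dot C^\infty(S^{m-1})$, and $\d^sq=f$. \qed

\section{Proofs on hyperbolic space}\label{sec:H}

\subsection{Preliminaries}\label{sec:Hprelim}

\subsubsection{Invariant operators}

The structure equations include
\[
[X_a,X_b]=V_{ab},\qquad[V_{ab},X_c]=\delta_{bc}X_a-\delta_{ac}X_b,\qquad[V_{1b},V_{1c}]=-V_{bc}\quad(b,c\ge2).
\]
Up to sign and an additive constant, $\Q$ is the Casimir element, so it is central. The operator $\W$ is invariant under $SO(n)$. Hence both act on functions on $S\Hm^n$ and commute with the $\cP_k$. Both are formally self-adjoint.

If $a,b,c\ge2$, then $J_{abc}$ annihilates functions on $S\Hm^n$. For $2\le b<c$,
\[
[X_1,J_{1bc}]=-[V_{1b},V_{1c}]-[X_b,X_c]=0 .
\]
So $\W$ and $\Q$ commute with the geodesic flow on $S\Hm^n$. They descend to differential operators on $\G$ which commute with $I$ and $I^\sharp$. By Santal\'o's formula these are formally self-adjoint.

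Let $\T_k^s$ be the space of tt tensors in $H^s(S^k)$. On sections of $S_0^k$,
\begin{equation}\label{eq:Q}
\Q=\nabla^*\nabla-k(k+n-2)-(n-2).
\end{equation}
For $k\ge1$, the orthogonal projection onto $\T_k^0$ is $1-D_{k-1}P_{k-1}^{-1}D_{k-1}^*$. By Proposition~\ref{prop:P} it is bounded on every $H^s$, so $\T_k^\infty$ is dense in $\T_k^s$. It commutes with $\Q$, because $D_{k-1}=\cP_kX$ does. Thus $\T_k^0$ reduces $A_k$. We also recall that $\|A_k^{s/2}f\|_{L^2}$ is equivalent to the $H^s$ norm.

\subsubsection{Spherical functions}

For $a>0$ let $\varphi_N(r;a)$ be the regular solution of
\[
\varphi''+(N-1)\coth r\,\varphi'=-a\varphi,\qquad\varphi(0)=1 .
\]
It is real and even, and $|\varphi_N|\le1$. With $a=z(N-1-z)$, Harish-Chandra's formula reads
\[
\varphi_N(r;a)=\frac{1}{B(\frac{N-1}{2},\frac12)}\int_0^\pi(\cosh r-\sinh r\cos\theta)^{-z}\sin^{N-2}\theta\,\d\theta .
\]
The expression in parentheses equals $\sin\theta\cosh(r-r_\theta)$, where $\tanh r_\theta=\cos\theta$. Integrating first in $r$ gives
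\begin{equation}\label{eq:intphi}
\int_\Rm\varphi_N(r;a)\,\d r=\Phi_N(a).
\end{equation}
Replacing $z$ by $\Re z$ gives a majorant of $|\varphi_N|$. So $\int|\varphi_N(r;a)|\,\d r$ is bounded when $a$ is bounded away from zero.

\subsubsection{A mean value formula for tt tensors}

\begin{lemma}\label{lem:mean}
For $f\in\T_k^0$ and $r\in\Rm$,
\[
\cP_je^{rX}f=0\quad(j<k),\qquad\cP_ke^{rX}f=\varphi_{n+2k}(r;A_k)f .
\]
\end{lemma}

\begin{proof}
By density we may take $f$ in a spectral subspace $\mathcal E\subset\T_k^\infty$ on which $A_k$ is bounded. Fix $x\in\Hm^n$, let $r$ be the distance from $x$, and put $\xi=\nabla\cosh r=\sinh r\,\partial_r$. Then $\nabla\xi=\cosh r\cdot\mathrm{Id}$. In the Laplacian of the function $f(\xi^{\otimes k})$, the terms containing $\delta_gf$ and $\operatorname{tr}f$ vanish, and what remains is
\begin{equation}\label{eq:scalar}
\Delta\big(f(\xi^{\otimes k})\big)=\big((k-\nabla^*\nabla)f\big)(\xi^{\otimes k}).
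\end{equation}
At the point $\exp_x(rv)$ we have $f(\xi^{\otimes k})=\sinh^kr\,(e^{rX}f)(x,v)$.

For $j\le k$ define $\Psi(r)=\sinh^{k-j}r\;\cP_je^{rX}$ on $\mathcal E$. Write \eqref{eq:scalar} in polar coordinates, take the spherical harmonic component of degree $j$, and divide by $\sinh^jr$. This gives
\[
\Psi''+(N-1)\coth r\,\Psi'=-\Psi\circ\mathsf A,\qquad N=n+2j,\quad \mathsf A=\nabla^*\nabla-k+j(j+n-1).
\]
Since $\Psi(r)f$ is smooth at $r=0$, we get
\[
\Psi(r)=\Psi(0)-\int_0^r\sinh^{1-N}r_1\int_0^{r_1}\sinh^{N-1}r_2\;\Psi(r_2)\,\mathsf A\,\d r_2\,\d r_1 .
\]
The operator $\mathsf A$ is bounded on $\mathcal E$, so iteration shows that this Volterra equation has only one locally bounded solution. If $j<k$, then $\Psi(0)=0$ and so $\Psi=0$. If $j=k$, then $\Psi(0)$ is the identity and $\mathsf A=A_k$, so $\Psi(r)=\varphi_N(r;A_k)$.
\end{proof}

\subsection{Data space decomposition: proof of Theorem~\ref{thm:data}}

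Santal\'o's formula gives
\begin{equation}\label{eq:corr}
(IF,IF')_{L^2(\G)}=\int_\Rm(e^{rX}F,F')\,\d r
\end{equation}
for nonnegative $F,F'$. Take $F=F'$ to be a nonnegative function in $L^2(\Hm^n)$. Lemma~\ref{lem:mean} with $k=0$ and \eqref{eq:intphi} show that $\|IF\|\le C\|F\|$. Any $L^2$ tensor is dominated on $S\Hm^n$ by such a function. So $I_m$ is bounded on $L^2$, and \eqref{eq:corr} holds, with absolute convergence, for $L^2$ tensors of any orders. By density, $I_m\d^sq=0$ for $q\in H^1$.

By \eqref{eq:corr}, Lemma~\ref{lem:mean} and \eqref{eq:intphi}, every $\tilde f\in\T_k^0$ satisfies
\begin{equation}\label{eq:normal}
\cP_jI^\sharp I\tilde f=0\quad(j<k),\qquad\cP_kI^\sharp I\tilde f=\Phi_{n+2k}(A_k)\tilde f .
\end{equation}
Hence the spaces $I\T_k^0$ are mutually orthogonal. For $f\in L^2$, Corollary~\ref{cor:itt} gives $I_mf=\sum_{k\in[m]}I\tilde f_k$. Then \eqref{eq:plancherel} follows from \eqref{eq:normal}, because $\Phi_{n+2k}(a)\asymp a^{-1/2}$ on the spectrum of $A_k$. The map $f\mapsto f^{\itt}$ is bounded on $H^{-1/2}$, so $I_m$ and \eqref{eq:plancherel} extend to that space. In particular each $\cH_k$ is closed, and the range of $I_m$ is as stated.

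Finally, suppose that $u$ is orthogonal to every $\cH_k$. Then $u$ is orthogonal to $I_mf$ for all $m$ and all $f\in C_c^\infty$. So $\cP_jI^\sharp u=0$ for all $j$, and $u=0$. \qed

\subsection{Range characterization: proof of Theorem~\ref{thm:range}}

\begin{lemma}\label{lem:W}
On $\T_k^\infty$ put $Q_k=\nabla^*\nabla-(n+k-2)$. Then
\[
\Q=Q_k-\mu_k,\qquad\W=\mu_kQ_k .
\]
If $n\ge3$, then $Q_k\ge0$. If also $k\ge1$, then $Q_k$ has no kernel in $\T_k^0$.
\end{lemma}

\begin{proof}
The first identity is \eqref{eq:Q}. For the second, write $f$ as a harmonic polynomial in $v$, using an orthonormal frame. Put $\partial_a=\partial/\partial v_a$ and $\mathsf r_{ab}=v_a\partial_b-v_b\partial_a$. Up to sign, the $J_{abc}f$ are the components of the three-form $(\mathsf r_{bc}\nabla_a+\mathsf r_{ca}\nabla_b+\mathsf r_{ab}\nabla_c)f$. Thus $\W$ is this operator followed by its adjoint:
\[
\W f=\tfrac12\sum_{a,b,c}\mathsf r_{bc}^2\nabla_a\nabla_af+\sum_{a,b,c}\mathsf r_{bc}\mathsf r_{ca}\nabla_a\nabla_bf .
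\]
On harmonic polynomials of degree $k$ we have $\frac12\sum_{b,c}\mathsf r_{bc}^2=-k(k+n-2)$ and
\[
\sum_c\mathsf r_{bc}\mathsf r_{ca}=(n+k-3)\,v_b\partial_a+(k-1)\,v_a\partial_b-|v|^2\partial_a\partial_b+k\,\delta_{ab}.
\]
Since $\sum_b\partial_b\nabla_bf=0$, the second and third terms contribute nothing. For the first, the Ricci identity gives
\[
\sum_{a,b}v_b\partial_a\nabla_a\nabla_bf=\sum_{a,b}v_b\partial_a[\nabla_a,\nabla_b]f=-k(n+k-2)f .
\]
Altogether $\W f=\big(k(k+n-2)-k\big)\nabla^*\nabla f-k(n+k-3)(n+k-2)f=\mu_kQ_kf$.

For $k=0$ we have $Q_0\ge\frac{(n-1)^2}{4}-(n-2)=\frac{(n-3)^2}{4}$. For $k\ge1$, identity \eqref{eq:weitz} has no error term on $\Hm^n$. In tensor norms it gives
\[
(Q_kf,f)=\tfrac12\|\nabla_if_{jA}-\nabla_jf_{iA}\|^2\ge0 .
\]
Suppose that $Q_kf=0$, with $f$ real. Then $\nabla f$ is totally symmetric, so the tensor $f_{iA}f_{jA}-\frac12|f|^2g_{ij}$ is divergence-free. We use the stress-energy argument familiar for harmonic forms. Contract this tensor with the gradient $\nu$ of a Busemann function, for which $\nabla\nu=g-\nu\otimes\nu$. The resulting vector field is integrable, and its divergence is
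\[
-\tfrac{n-3}{2}|f|^2-|\iota_\nu f|^2 .
\]
The integral of the divergence is zero, so $\iota_\nu f=0$. Every unit vector is a value of some such $\nu$. Hence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Any $h\in\T_j^\infty$ is a limit in $H^\infty$ of tensors $h_i\in C_c^\infty(S_0^j)$. We have $Ih_i\in C_c^\infty(\G)$, and for every polynomial $\mathcal D$ in $\W$ and $\Q$,
\begin{equation}\label{eq:graph}
Ih_i\to Ih,\qquad\mathcal DIh_i=I\mathcal Dh_i\to I\mathcal Dh\qquad\text{in }L^2(\G).
\end{equation}
By Lemma~\ref{lem:W}, on $\T_j^\infty$ we have
\begin{equation}\label{eq:Jm}
\J_m=\prod_{k\in[m]}(\mu_j-\mu_k)(Q_j+\mu_k).
\end{equation}
If $j\in[m]$ this operator is zero. So $\J_m$ annihilates $I\T_j^\infty$, and hence its closure $\cH_j$, in the sense of distributions.

Conversely, let $\J_mu=0$ and $j\notin[m]$. By \eqref{eq:graph}, $u$ is orthogonal to $I\J_m\T_j^\infty$. For $n\ge3$ the $\mu_k$ are distinct, and $\mu_k>0$ for $k\ge1$. The factor with $k=0$ can occur only if $j\ge1$. So, by Lemma~\ref{lem:W}, the self-adjoint operator \eqref{eq:Jm} is injective, and $\J_m\T_j^\infty$ is dense in $\T_j^0$. Thus $u\perp\cH_j$. By Theorem~\ref{thm:data}, condition (i) is therefore equivalent to $u\in\bigoplus_{k\in[m]}\cH_k$.

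By \eqref{eq:plancherel}, the map $I\circ\Phi_{n+2k}(A_k)^{-1/2}$ is unitary from $\T_k^0$ onto $\cH_k$. It carries $\T_k^s$ onto $I\T_k^{s-1/2}$. By \eqref{eq:graph}, the closure of $\Q|_{C_c^\infty(\G)}$ extends the operator which corresponds under these maps to $\bigoplus_k(Q_k-\mu_k)$. The latter is self-adjoint and the former is symmetric, so they coincide. Hence the domain of $|\Q|^{s/2}$ meets $\cH_k$ exactly in $I\T_k^{s-1/2}$. Corollary~\ref{cor:itt} completes the proof.
\end{proof}

\subsection{Reconstruction: proof of Theorem~\ref{thm:recons}}

Let $N=n+2k$. By \eqref{eq:normal}, $h_k=\Phi_N(A_k)\tilde f_k$. Differentiating the equation for $\varphi_N$ gives
\[
\partial_r\varphi_N(r;a)=-\frac aN\sinh r\;\varphi_{N+2}(r;a+N),\qquad a+N=(z+1)(N-z).
\]
Integrate by parts and use \eqref{eq:intphi}:
\[
\int_0^\infty\big(1-\varphi_N(r;a)\big)\frac{\cosh r}{\sinh^2r}\,\d r=\frac{a}{2N}\,\Phi_{N+2}(a+N)=\frac{1}{c_N\Phi_N(a)}.
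\]
The last equality follows from \eqref{eq:Phi}, with $B(\frac z2,\frac12)B(\frac{z+1}{2},\frac12)=\frac{2\pi}{z}$ and $B(\frac{N+1}{2},\frac12)=\frac{N-1}{N}B(\frac{N-1}{2},\frac12)$.

The integrand is nonnegative. So $c_N\Phi_N(a)$ times the integral over $(\epsilon,\infty)$ increases to $1$ as $\epsilon\to0$. Since $h_k$ is tt, Lemma~\ref{lem:mean} gives $\cP_ke^{rX}h_k=\varphi_N(r;A_k)h_k$. The formula now follows from the spectral theorem and dominated convergence. \qed

\appendix
\section{Background material}\label{app}

An indicial root of an operator $P$ is a number $z$ such that $P(\rho^za)=O(\rho^{\Re z+1})$ at some boundary point, for a smooth section $a$ which is nonzero there.

\begin{quoted}[{\cite[Theorem C]{Lee}; for the last sentence, \cite{Ma} and \cite[Theorem A.14]{AILS}}]\label{q:Lee}
Let $P$ be a formally self-adjoint elliptic operator of order two on a natural tensor bundle over an AH manifold, built from $g$ and $\nabla$ by products and contractions. Suppose that $\|u\|_{L^2}\le C\|Pu\|_{L^2}$ for all test sections supported outside some compact set. Let $R$ be the distance from the indicial roots to the line $\Re z=\frac{n-1}{2}$. For $|\delta|<R$ and integers $j\ge0$, the operator $P:\rho^\delta H_0^{j+2}\to\rho^\delta H_0^j$ is Fredholm of index zero, and its kernel is the $L^2$ kernel. In this range of weights, a solution with polyhomogeneous right-hand side is polyhomogeneous.
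\end{quoted}

\begin{quoted}[{\cite{DS}; see also \cite[Theorem 8.1]{HMS}}]\label{q:DS}
On a connected Riemannian manifold of dimension at least two, a smooth trace-free solution of $D_kq=0$ which vanishes on a hypersurface is zero.
\end{quoted}

\begin{quoted}\label{q:bdry}
Let $(M^\circ,g)$ be a non-trapping AH manifold.
\begin{enumerate}[(a)]
\item \textup{(\cite[Lemmas 2.4 and 3.9]{EMZ}, after \cite[Proposition 3.15]{GGSU}.)} Let $\inf E>0$. Then $I_m\d^sq=0$ for $q\in\Aphg^E(S^{m-1})$. If $f\in\Aphg^E(S^m)$ and $I_mf=0$, then $f-\d^sq\in\dot C^\infty$ for some such $q$.
\item \textup{(\cite[Theorem 1.1]{GGSU}.)} Suppose that there are no conjugate points, that $f\in\dot C^\infty(S^m)$, and that $I_mf=0$. If $m=0$, then $f=0$. If $m=1$, then $f=\d q$ with $q\in\rho C^\infty(M)$.
\end{enumerate}
\end{quoted}

\begin{quoted}[{\cite[Theorem 3]{EGre}}]\label{q:HIF}
Let $\rho_1$ be a bdf on a simple AH surface. There is $w\in C^\infty(SM^\circ)$, with only nonnegative fiberwise Fourier modes, such that $Xw=(\eta_--\eta_+)\log\rho_1$. The function $e^w$, and each Sasaki covariant derivative of $w$, is bounded by a power of $\rho^{-1}$.
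\end{quoted}

In \cite{EGre} the derivatives of $w$ are bounded in weighted $L^2$ spaces. The pointwise bounds follow by Sobolev embedding.

\end{document}
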